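# Maximum brightness of quantum dot cavity-QED under arbitrary driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon rate of a laser-driven quantum dot in a microcavity is usually optimized for continuous-wave light or within one family of pulses. We optimize it over all drive waveforms and detunings. For a polarization-split cavity with equal linewidths and couplings, we prove that no waveform gives an average rate above half the Purcell rate of the collection mode, at any coupling strength and mode splitting. This bound is reached in the bad-cavity limit, while in strong coupling the optimum falls to a quarter of the Purcell rate. For unequal modes we obtain the bad-cavity optimum in closed form. It can exceed the saturation rate by up to a factor of two, and it is reached by $\pi$ pulses alternating with jumps of the dot frequency.

---

Quantum dots (QDs) in optical microcavities are among the brightest sources of quantum light [1–4]. In a polarization-split cavity, one mode brings in the laser and the other collects the fluorescence [2,5]. Laser pulses can now be carved with programmable duration and repetition rate [6,7], which has produced fiber-coupled photon rates above 500 MHz [7]. Poortvliet, Steindl and Löffler recently mapped the emission of a split cavity from pulsed to continuous-wave excitation [6]. They found a brightest detuning and explained its position by scaling arguments in the weakly driven and saturated limits. Other recent optimizations treat selected pulse shapes [8] or constant drives [9]. These studies leave open how bright the device can be if any waveform is allowed.

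We define the brightness as the average rate

$$
R=\limsup_{T\to\infty}\frac{N(T)}{T},\qquad N(T)=\kappa_c\int_0^T\langle a_c^\dagger a_c\rangle\,dt, \tag{1}
$$

where $a_c$ is the collection mode and $\kappa_c$ its linewidth. A two-level emitter with a frequency-independent decay rate saturates at half that rate [10]. This argument fails in a cavity, which stores photons and treats the Mollow sidebands differently [11], and can even keep the emitter inverted [12,13]. Here we study the supremum $R_{\max}$ of Eq. (1) over all drives. We first prove a saturation bound that holds at every coupling strength. We then find $R_{\max}$ for arbitrary mode parameters in the bad-cavity limit. To our knowledge, neither result has been obtained before.

We use the quantum master model of Ref. [6]. The resident spin is conserved in this model, so each spin state gives a two-level system with lowering operator $\sigma$. A displacement of the excitation mode $a_e$ moves the laser onto the QD [6,14]. In the frame of the collection mode,

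$$
\begin{aligned}
\dot\rho&=-i[H,\rho]+\sum_{j=c,e}\kappa_j\mathcal D[a_j]\rho+\gamma_0\mathcal D[\sigma]\rho+\tfrac{\gamma^*}{2}\mathcal D[\sigma_z]\rho,\\
H&=H_q(t)+\sum_{j=c,e}\left[\omega_ja_j^\dagger a_j+g_j(a_j^\dagger\sigma+\sigma^\dagger a_j)\right].
\end{aligned}\tag{2}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $\omega_c=0$, and $\omega_e=\Delta$ is the mode splitting. The background decay rate is $\gamma_0$ and the pure dephasing rate is $\gamma^*$. The modes start in vacuum and the QD in any state. The control

$$H_q(t)=\delta(t)\sigma^\dagger\sigma+\tfrac12[\Omega(t)\sigma^\dagger+\Omega^*(t)\sigma]$$

is any piecewise continuous function. This includes pulse trains, chirps, multicolor fields and Stark tuning, with no limit on power.

The cavity enters through its self-energy $\Sigma$ and the emission rates $J$:

$$
\Sigma_j(\omega)=\frac{g_j^2}{\kappa_j/2-i(\omega-\omega_j)},\qquad \Sigma=\frac{\gamma_0}{2}+\Sigma_c+\Sigma_e,\qquad J_j=2\,\mathrm{Re}\,\Sigma_j,\qquad J=2\,\mathrm{Re}\,\Sigma. \tag{3}
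$$

The peak of $J_j$ is the Purcell rate $\Gamma_j=4g_j^2/\kappa_j$.

We first consider arbitrary coupling strength. Suppose that, for all real $\omega$,

$$
|\Sigma(\omega)-\Sigma(0)|^2\le\tfrac12J(0)^2\left[1-J_c(\omega)/\Gamma_c\right]. \tag{4}
$$

Then every drive obeys, at every time $T$,

$$
N(T)\le\frac{\Gamma_cT}{2}+\frac14. \tag{5}
$$

The proof is given in the Appendix, Saturation bound. It uses the fact that the drive cannot change the purity of the QD. Emitting faster than $\Gamma_c/2$ lowers this purity, and so cannot continue indefinitely.

Condition (4) holds whenever $\kappa_e=\kappa_c$ and $g_e\le g_c$, for every splitting and all $\gamma_0,\gamma^*$ (Supplemental Material, Section B). This covers a single-mode cavity, and also a charged QD in a split cavity with equal linewidths, whose circular dipole gives $g_e=g_c$. For such devices,

$$
\frac{g_c^2}{\kappa_c+\gamma_0+2\gamma^*}\le R_{\max}\le\min\left\{\frac{\Gamma_c}{2},\ \frac{\Gamma_c}{4}+\kappa_c\right\}. \tag{6}
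$$

The lower bound is the rate under very strong continuous-wave driving, the regime of dressed-state polarization [15]. Equation (6) shows that $R_{\max}/\Gamma_c\to1/4$ for $g_c\gg\kappa_c\gg\gamma_0,\gamma^*$.

The device of Ref. [6] has $\kappa_j/2\pi=12$ GHz, $g_j/2\pi\approx3/\sqrt2$ GHz, $\gamma_0/2\pi=0.24$ GHz and negligible dephasing. Equation (6) places its maximum brightness between $2.3\times10^9$ and $4.7\times10^9$ photons per second, before outcoupling and detection losses.

We now drop condition (4) and ask whether the excitation mode can increase the brightness. Define

$$G=\Gamma_c+\Gamma_e+\gamma_0+\gamma^*,\qquad \kappa=\min(\kappa_c,\kappa_e),\qquad \eta=\sqrt{G/\kappa},$$

so that $\eta\to0$ is the bad-cavity limit. We prove in the Appendix, Bad-cavity optimum, that

$$
|R_{\max}-R_0|\le C\eta G,\qquad
R_0=\sup_{\omega_1,\omega_2}\frac{J_c(\omega_1)J(\omega_2)+J_c(\omega_2)J(\omega_1)}{\left[\sqrt{J(\omega_1)}+\sqrt{J(\omega_2)}\right]^2}, \tag{7}
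$$

where $C$ is a numerical constant independent of all parameters. The optimization over waveforms thus reduces to a choice of two frequencies.

An optimal drive repeats four steps. It holds the QD at $\omega_1$ for a time $\chi\tau$, applies a short $\pi$ pulse, holds the QD at $\omega_2$ for a time $(1-\chi)\tau$, and applies a second $\pi$ pulse. The timing is

$$
\tau=\frac1{\sqrt{G\kappa}},\qquad \chi=\frac{\sqrt{J(\omega_2)}}{\sqrt{J(\omega_1)}+\sqrt{J(\omega_2)}}. \tag{8}
$$

For $J(\omega_2)>J(\omega_1)$, the short interval at $\omega_2$ resets the QD toward its ground state. The following pulse then leaves it inverted during the long interval at $\omega_1$. Frequency tuning has been used in a related way for qubit reset [16].

Setting $\omega_1=\omega_2=0$ in Eq. (7) gives $\Gamma_c/2$. This rate is also reached, up to $O(\eta G)$, by a continuous-wave laser with $\delta=0$ and $\Omega=\sqrt{G\kappa}$ (Supplemental Material, Section D). Equation (5) is therefore sharp. Under condition (4) and in the bad-cavity limit, the saturated bright condition of Ref. [6] is optimal among all waveforms.

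Unequal modes can do better. Take $\gamma_0=0$, $\epsilon=\Gamma_e/\Gamma_c$, $\omega_1=0$ and $\omega_2=\Delta$.

- For a narrow excitation mode inside a broad collection mode, $\kappa_e\ll|\Delta|\ll\kappa_c$, the rate tends to $\Gamma_c(2+\epsilon)/(1+\sqrt{1+\epsilon})^2$. This exceeds $\Gamma_c/2$ for every $\epsilon>0$. It equals $5\Gamma_c/8$ at $\epsilon=8$ and approaches $\Gamma_c$ for large $\epsilon$.
- For equal linewidths and large splitting, the rate tends to $\Gamma_c\epsilon/(1+\sqrt\epsilon)^2$. This exceeds $\Gamma_c/2$ when $\epsilon>3+2\sqrt2$.

Some restriction on both the linewidths and the couplings is therefore necessary for Eq. (5).

Finally, we apply the result to cavity-assisted inversion [12,13]. The proof of Eq. (7) also holds when the background emission $\gamma_0\langle\sigma^\dagger\sigma\rangle$ is counted, with $J_c$ replaced by $\gamma_0$. Let $F_p=\max_\omega J(\omega)/\gamma_0$ be the Purcell factor. For $\kappa\to\infty$ at fixed rates $\Gamma_j,\gamma_0,\gamma^*$ and fixed $F_p$, the largest time-averaged inversion is

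$$
\sup\overline{\langle\sigma_z\rangle}=\left(\frac{\sqrt{F_p}-1}{\sqrt{F_p}+1}\right)^2. \tag{9}
$$

For comparison, the secular dressed-state rates [11] with one sideband enhanced by $F_p$ give the continuous-wave estimate $\max_{0<z<1}\frac{1-z}{1+z}\frac{F_pz^2-1}{F_pz^2+1}$. At $F_p=9$ this is about $0.13$, whereas Eq. (9) gives $1/4$. The distance from full inversion falls as $F_p^{-1/2}$ instead of $F_p^{-1/3}$.

In conclusion, we have bounded the brightness of a QD in a polarization-split cavity over all drive waveforms. The optimum is determined asymptotically in both the bad-cavity and strong-coupling limits. Between them, Eq. (6) fixes it to within a factor of about two when $\gamma_0,\gamma^*\ll\kappa_c$, and its exact value remains open. The results concern the photon rate in the model of Eq. (2). They impose no condition on single-photon purity, and they do not cover measurement feedback, additional levels, or phonon effects beyond pure dephasing.

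## Appendix

### Saturation bound

The purity balance of a qubit is a standard tool in Markovian optimal control [17,18]. We combine it with a frequency-domain inequality, as in the method of integral quadratic constraints [19], to include the cavity memory exactly.

In input–output theory [20], Eq. (2) derives from the unitary evolution of a pure state $\Psi$. This state contains the vacuum input fields and a purification of the QD. Write $X(t)$ for the Heisenberg operator of $X$, and define the vectors

$$v(t)=\sigma(t)\Psi,\qquad u_j(t)=ig_ja_j(t)\Psi,\qquad u=u_c+u_e+\tfrac{\gamma_0}{2}v .$$

The initial mode operators and the input fields annihilate $\Psi$. The Langevin equation for $a_j$ therefore gives exactly

$$
u_j(t)=\int_0^tK_j(t-s)v(s)\,ds,\qquad K_j(t)=g_j^2e^{-(\kappa_j/2+i\omega_j)t}, \tag{10}
$$

with $\int_0^\infty K_j(t)e^{i\omega t}dt=\Sigma_j(\omega)$. For $n_c=\langle a_c^\dagger a_c\rangle$ and any fixed Hermitian QD matrix $Q$, Eq. (2) gives

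$$
\dot N+\dot n_c=2\,\mathrm{Re}\langle v,u_c\rangle, \tag{11}
$$

$$
\frac{d\langle Q\rangle}{dt}=i\langle[H_q,Q]\rangle-2\,\mathrm{Re}\big\langle[\sigma,Q](t)\Psi,u\big\rangle+\frac{\gamma^*}{2}\langle\sigma_zQ\sigma_z-Q\rangle . \tag{12}
$$

Let $\rho_q(t)$ be the reduced QD state and $\mathcal P=\mathrm{Tr}\rho_q^2$ its purity. Then $\dot{\mathcal P}$ is twice the right-hand side of Eq. (12), evaluated at the matrix $Q=\rho_q(t)$. The drive term vanishes and the dephasing term is nonpositive. With $w(t)=-\frac12[\sigma,Q](t)\Psi$ for this $Q$, we obtain

$$
\tfrac14\dot{\mathcal P}\le2\,\mathrm{Re}\langle w,u\rangle. \tag{13}
$$

Set $v$ and $w$ to zero outside $[0,T]$, denote their Fourier transforms by hats, and put $\lambda=2\Gamma_c/J(0)\le2$. Equations (10), (11) and (13) and Plancherel's theorem give

$$
N(T)+n_c(T)+\frac\lambda4[\mathcal P(T)-\mathcal P(0)]\le\int\frac{d\omega}{2\pi}\Big[J_c\|\hat v\|^2+2\lambda\,\mathrm{Re}\langle\hat w,\Sigma\hat v\rangle\Big]. \tag{14}
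$$

Condition (4) says that $\lambda^2|\Sigma(\omega)-\Sigma(0)|^2\le2\Gamma_c(\Gamma_c-J_c)$. Hence

$$
2\lambda\,\mathrm{Re}\langle\hat w,[\Sigma(\omega)-\Sigma(0)]\hat v\rangle\le(\Gamma_c-J_c)\|\hat v\|^2+2\Gamma_c\|\hat w\|^2 .
$$

The integrand of Eq. (14) is thus at most $\Gamma_c\|\hat v\|^2+2\lambda\,\mathrm{Re}\langle\hat w,\Sigma(0)\hat v\rangle+2\Gamma_c\|\hat w\|^2$. These coefficients do not depend on frequency, so we can return to the time domain.

Let $p_\pm=(1\pm r)/2$ be the eigenvalues of $\rho_q(t)$, and let $\sigma_{kl}$ be the matrix elements of $\sigma$ in its eigenbasis. Since $[\sigma,\rho_q]_{kl}=(p_l-p_k)\sigma_{kl}$, the product $\langle w,v\rangle$ is real. Using $\lambda\,\mathrm{Re}\,\Sigma(0)=\Gamma_c$, the right-hand side of Eq. (14) is at most $\Gamma_c\int_0^TB\,dt$, where

$$
B=\|v\|^2+2\langle w,v\rangle+2\|w\|^2=\sum_{k,l}p_l|\sigma_{kl}|^2\left[1-(p_l-p_k)+\tfrac12(p_l-p_k)^2\right]. \tag{15}
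$$

Because $\sigma$ is traceless, the diagonal terms sum to $\frac12(|\sigma_{++}|^2+|\sigma_{--}|^2)$. The off-diagonal terms have coefficients

$$
\frac{1\pm r}{2}\left(1\mp r+\frac{r^2}{2}\right)=\frac12-\frac{r^2(1\mp r)}{4}\le\frac12 .
$$

Since $\sum_{k,l}|\sigma_{kl}|^2=1$, we have $B\le1/2$. Inserting this into Eq. (14), with $\mathcal P(0)-\mathcal P(T)\le1/2$ and $\lambda\le2$, proves Eq. (5).

For the second upper bound in Eq. (6), write Eq. (11) as $\dot n_c=-\kappa_cn_c+g_c\langle Y\rangle$, with $Y=i(\sigma^\dagger a_c-a_c^\dagger\sigma)$. Because $Y^2=a_c^\dagger a_c+\sigma^\dagger\sigma$,

$$\dot n_c\le-\kappa_cn_c+g_c\sqrt{n_c+1}.$$

The right-hand side is negative at $n_c=g_c^2/\kappa_c^2+1$, so this value is never exceeded. Thus $\kappa_cn_c\le\Gamma_c/4+\kappa_c$ at all times. The lower bound in Eq. (6) is derived in Supplemental Material, Section D.

### Bad-cavity optimum

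We may assume $\eta<1$, since both $R_{\max}$ and $R_0$ lie in $[0,\Gamma_c]$. For $R_{\max}$ this follows from Eq. (S1) below. All $O(\cdot)$ terms have absolute constants, and matrices are measured in trace norm.

Define the QD matrices $M_j=ig_j\mathrm{Tr}_{\rm cav}(a_j\rho)$. Let $U(t)$ be the propagator of $H_q$ alone, and write $\tilde X=U^\dagger XU$. Equations (11) and (12) become

$$
\dot N+\dot n_c=2\,\mathrm{Re\,Tr}(\tilde\sigma^\dagger\tilde M_c),\qquad
\frac{d}{dt}\mathrm{Tr}(Q\tilde\rho_q)=-2\,\mathrm{Re\,Tr}([\tilde\sigma,Q]^\dagger\tilde M)+\text{dephasing}, \tag{16}
$$

where $M=M_c+M_e+\gamma_0\sigma\rho_q/2$. Section C of the Supplemental Material proves, for every drive and $t\ge t_0\ge0$, that $\|d\tilde\rho_q/dt\|_1\le2G$ and

$$
\tilde M_j(t)=\int_{t_0}^tK_j(t-s)\tilde\sigma(s)\,ds\;\tilde\rho_q(t)+O\!\left(Ge^{-\kappa(t-t_0)/2}+\eta^2G\right). \tag{17}
$$

We first prove the upper bound. Divide time into windows of length $\tau=\eta/G$. Within one window, $\tilde\rho_q$ changes by $O(\eta)$. Let $p=p_+\ge q=p_-$ be its eigenvalues at the start of the window, with eigenvectors $|\pm\rangle$. Define

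$$
S_{kl}(\omega)=\frac1{2\pi}\left|\int_{\rm window}\langle k|\tilde\sigma(t)|l\rangle e^{i\omega t}dt\right|^2 .
$$

These weights satisfy $\sum_{k,l}\int S_{kl}\,d\omega=\tau$ and $S_{++}=S_{--}$.

Insert Eq. (17) into Eq. (16), replace $\tilde\rho_q(t)$ by its value at the start of the window, and integrate. The total error is $O(G/\kappa+G^2\tau^2)=O(\eta^2)$. Plancherel's theorem gives the changes over the window as spectral overlaps of the familiar form [21]:

$$
\begin{aligned}
\Delta(N+n_c)&=\sum_{k,l}p_l\int J_cS_{kl}\,d\omega+O(\eta^2),\\
\Delta\langle+|\tilde\rho_q|+\rangle&\le-p\int JS_{-+}\,d\omega+q\int JS_{+-}\,d\omega+O(\eta^2).
\end{aligned}\tag{18}
$$

The second line is an inequality because dephasing can only lower the larger eigenvalue.

We now construct a function of $\tilde\rho_q$ that takes the place of the purity. Put $h(\mu)=\sup_\omega[J_c(\omega)+\mu J(\omega)]$. This function is continuous and nondecreasing, with $h(-1)\le0$ and $h(0)=\Gamma_c\le2R_0$. For $p\in[1/2,1]$, let $m(p)\in[0,1]$ be the smallest $m\ge0$ with $p\,h(-m)\le R_0$. Then $m$ is nondecreasing and $m(1/2)=0$. We need two further properties.

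The first is $q\,h(m)\le R_0$. If $m=0$, this follows from $q\le p$. If $m>0$, then $h(-m)=R_0/p$. Take any $\omega_1,\omega_2$ with $y_1=J_c(\omega_1)-mJ(\omega_1)>0$, and put $y_2=J_c(\omega_2)+mJ(\omega_2)$. The Cauchy–Schwarz inequality gives

$$
\frac1{y_1}+\frac1{y_2}\ge\frac{\big[\sqrt{J(\omega_1)}+\sqrt{J(\omega_2)}\big]^2}{J(\omega_2)y_1+J(\omega_1)y_2}\ge\frac1{R_0},
$$

because $m$ cancels in the denominator. Taking the suprema of $y_1$ and $y_2$ gives $p/R_0+1/h(m)\ge1/R_0$, which is the claim.

The second is that $m$ is Lipschitz. Let $p'>p$ with $m'=m(p')>m=m(p)$, so that $h(-m')=R_0/p'\ge R_0$. Along a sequence of frequencies approaching this supremum, $J\ge J_c\ge R_0-o(1)$. Hence $h(-m)\ge h(-m')+(m'-m)R_0$. Together with $h(-m)\le R_0/p$, this gives

$$m'-m\le1/p-1/p'\le4(p'-p).$$

Define $V(\tilde\rho_q)=\int_{1/2}^{p}m(p')\,dp'$. As a function of the Bloch vector $\mathbf r$, its gradient is $m\,\mathbf r/(2|\mathbf r|)$. This gradient is Lipschitz everywhere, including at the origin, because $m(1/2)=0$. Therefore

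$$\Delta V=m\,\Delta\langle+|\tilde\rho_q|+\rangle+O(\eta^2).$$

Combining this with Eq. (18) yields

$$
\begin{aligned}
\Delta(N+n_c+V)&\le\int d\omega\Big[\frac{\Gamma_c}{2}(S_{++}+S_{--})+p\,h(-m)S_{-+}+q\,h(m)S_{+-}\Big]+O(\eta^2)\\
&\le R_0\tau+O(\eta^2).
\end{aligned}\tag{19}
$$

Both $n_c$ and $V$ are bounded. Summing over windows therefore gives $R\le R_0+O(\eta G)$ for every drive.

For the lower bound we evaluate the sequence of Eq. (8). While the laser is off and $\delta=\omega_i$, we have $\tilde\sigma(s)=e^{i\omega_i(t-s)}\tilde\sigma(t)$. Equation (17) then gives $M_j=\Sigma_j(\omega_i)\sigma\rho_q$, with the same error. The excited population thus decays at rate $J(\omega_i)$ and feeds the collection mode at rate $J_c(\omega_i)$, up to an integrated error $O(\eta^2)$ per interval. A $\pi$ pulse of duration at most $1/\kappa$ exchanges the populations up to $O(\eta^2)$.

Write $J_i=J(\omega_i)$ and $J_{ci}=J_c(\omega_i)$, and let $P_n$ be the excited population at the start of cycle $n$. Then

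$$
\begin{aligned}
P_{n+1}-P_n&=-\tau[\chi J_1P_n-(1-\chi)J_2(1-P_n)]+O(\eta^2)\\
&=-\tau\sqrt{J_1J_2}\,(P_n-\chi)+O(\eta^2),\\
\Delta(N+n_c)&=\tau[\chi J_{c1}P_n+(1-\chi)J_{c2}(1-P_n)]+O(\eta^2).
\end{aligned}\tag{20}
$$

Averaging the first relation over many cycles gives $\sqrt{J_1J_2}\,(\overline P-\chi)=O(\eta G)$. Also, $|\chi J_{c1}-(1-\chi)J_{c2}|\le\sqrt{J_1J_2}$, and a cycle lasts $\tau[1+O(\eta)]$. Hence

$$R=\chi^2J_{c1}+(1-\chi)^2J_{c2}+O(\eta G).$$

The leading term is the ratio in Eq. (7), and the error is uniform in $\omega_1,\omega_2$. This completes the proof of Eq. (7).

If the background emission is counted instead, integrating $\gamma_0\mathrm{Tr}(\tilde\sigma^\dagger\tilde\sigma\tilde\rho_q)$ gives the first line of Eq. (18) with $J_c$ replaced by $\gamma_0$. The remaining steps use only $0\le J_c\le J$, with $\Gamma_c$ replaced by $\sup J_c$. The largest average excited population is then

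$$\sup\frac{J_1+J_2}{(\sqrt{J_1}+\sqrt{J_2})^2}=\frac{1+F_p}{(1+\sqrt{F_p})^2},$$

which is Eq. (9).

## Supplemental Material

### A. Photon-number moments

Put $b_j=2g_j/\kappa_j$, $A=a_c^ka_e^l$ and $y_{kl}=\langle A^\dagger A\rangle^{1/2}$. For every drive and at all times,

$$
y_{kl}\le b_c^kb_e^l. \tag{S1}
$$

The drive commutes with $A$. Equation (2) and the Cauchy–Schwarz inequality therefore give

$$
\frac{d}{dt}y_{kl}^2\le-(k\kappa_c+l\kappa_e)y_{kl}^2+2y_{kl}(kg_cy_{k-1,l}+lg_ey_{k,l-1}).
$$

We have $y_{00}=1$. By induction on $k+l$, the right-hand side is at most $-(k\kappa_c+l\kappa_e)y_{kl}(y_{kl}-b_c^kb_e^l)$. Since $y_{kl}(0)=0$ for $k+l>0$, Eq. (S1) follows.

### B. Equal linewidths

Let $\kappa_c=\kappa_e=\kappa$ and $\epsilon=g_e^2/g_c^2\le1$. Put $x=2\omega/\kappa$, $d=2\Delta/\kappa$, $\ell=1/(1+d^2)$ and $L(x)=1/(1-ix)$. Direct subtraction gives

$$
\Sigma(\omega)-\Sigma(0)=\frac{\Gamma_c}{2}\,ixL(x)\,(1+\epsilon Z),\qquad Z=\frac{1-idL(x-d)}{1+id}. \tag{S2}
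$$

We have $|xL(x)|^2=1-J_c/\Gamma_c$ and $J(0)\ge\Gamma_c(1+\epsilon\ell)$. Condition (4) therefore follows if $|1+\epsilon Z|\le\sqrt2(1+\epsilon\ell)$.

The left-hand side is convex in $\epsilon$, and the inequality holds at $\epsilon=0$, so it suffices to check $\epsilon=1$. Since $|L-\frac12|=\frac12$,

$$
|1+Z|^2\le\ell\left(\sqrt{4+d^2/4}+|d|/2\right)^2\le\ell\left(6+\frac{9d^2}{8}\right)=\frac{9+39\ell}{8}.
$$

The second step uses $(y+z)^2\le\frac32y^2+3z^2$. The last expression is smaller than $2(1+\ell)^2$, because $16\ell^2-7\ell+7>0$.

### C. Cavity memory

Born–Markov error bounds for general baths are given in Ref. [22]. Here we derive the version needed for Eq. (17). Equation (2) gives exactly

$$
\dot M_j=-i[H_q,M_j]-(\kappa_j/2+i\omega_j)M_j+g_j^2\sigma\rho_q+E_j, \tag{S3}
$$

$$
E_j=g_j\sum_{j'}g_{j'}\Big([\sigma,\mathrm{Tr}_{\rm cav}(a_j\rho a_{j'}^\dagger)]+[\sigma^\dagger,\mathrm{Tr}_{\rm cav}(a_ja_{j'}\rho)]\Big)+\Big(\gamma_0\mathcal D[\sigma]+\tfrac{\gamma^*}{2}\mathcal D[\sigma_z]\Big)M_j .
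$$

By Eq. (S1), each partial trace in $E_j$ has trace norm at most $b_jb_{j'}$, and $\|M_j\|_1\le g_jb_j=\Gamma_j/2$. Hence $\|E_j\|_1\le\Gamma_jG$.

The cavity contributes $\sum_j[M_j,\sigma^\dagger]+\text{h.c.}$ to $\dot\rho_q$. Adding the two QD dissipators gives $\|d\tilde\rho_q/dt\|_1\le2G$.

Integrating Eq. (S3) from $t_0$ in the frame of $U$ gives

$$
\tilde M_j(t)=\int_{t_0}^tK_j(t-s)\tilde\sigma(s)\tilde\rho_q(s)\,ds+O\!\left(Ge^{-\kappa(t-t_0)/2}+G^2/\kappa\right).
$$

Replacing $\tilde\rho_q(s)$ by $\tilde\rho_q(t)$ costs at most $2G\int_0^\infty s|K_j(s)|\,ds=O(G^2/\kappa)$. This proves Eq. (17).

### D. Continuous-wave drive

Take $H_q=\Omega\sigma_x/2$, and let a bar denote a long-time average. The estimates below hold for every limit point of such averages.

First let $\Omega=\sqrt{G\kappa}$. Since $\tilde\sigma(s)-\tilde\sigma(t)=O(\Omega|t-s|)$, Eq. (17) gives $M_c=\Sigma_c(0)\sigma\rho_q+O(\eta G)$ after the initial transient. Thus $R=\Gamma_c\overline{\langle\sigma^\dagger\sigma\rangle}+O(\eta G)$. Averaging $d\langle\sigma_y\rangle/dt=-\Omega\langle\sigma_z\rangle+O(G)$ gives $\overline{\langle\sigma_z\rangle}=O(\eta)$. Therefore $R=\Gamma_c/2+O(\eta G)$.

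Now fix all other parameters and let $\Omega\to\infty$, with constants allowed to depend on those parameters. Let $W$ be any normally ordered monomial in the mode operators. The derivatives of $\langle\sigma_yW\rangle$ and $\langle\sigma_zW\rangle$ are $-\Omega\langle\sigma_zW\rangle$ and $\Omega\langle\sigma_yW\rangle$, respectively, plus terms that Eq. (S1) bounds independently of $\Omega$. Both time averages are therefore $O(1/\Omega)$.

The equation for $\langle\sigma_xa_c\rangle$ is

$$
\frac{d}{dt}\langle\sigma_xa_c\rangle=-\frac{\kappa_c+\gamma_0+2\gamma^*}{2}\langle\sigma_xa_c\rangle-\frac{ig_c}{2}+\text{terms of the form }\langle\sigma_zW\rangle .
$$

Averaging this and using Eq. (11) gives

$$
R=\mathrm{Re}\Big[ig_c\overline{\langle(\sigma_x+i\sigma_y)a_c\rangle}\Big]=\frac{g_c^2}{\kappa_c+\gamma_0+2\gamma^*}+O(1/\Omega),
$$

which proves the lower bound in Eq. (6).
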